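\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[letterpaper,textwidth=5.95in,textheight=8.7in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mchi}{\widehat{\chi}}

\title[A short proof of the mean index criterion]
{A short proof of the mean index criterion for multiple closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Zhao proved that a nondegenerate compact strictly star-shaped
\(C^3\) hypersurface in \(\R^{2n}\) has at least \(n\) prime closed
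characteristics if all mean indices are positive and the
characteristics with negative mean Euler characteristic have mean
index at least one. We give a short proof that needs no common index
jump. It compares the values of the Morse series at \(s\) and \(-s\)
as \(s\) increases to one. The pole gives the resonance identity, and
the constant term gives the multiplicity bound. The same computation
allows negative mean indices, and it shows that the bound one can be
replaced by any number greater than \(1-1/(2n-3)\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix \(n\ge2\). A compact \(C^3\) hypersurface \(\Sigma\subset\R^{2n}\)
is \emph{strictly star-shaped} if every ray issuing from the origin
crosses it transversely at exactly one point. Its \emph{closed
characteristics} are the periodic Reeb orbits of the contact form
induced by \(\lambda_0=\frac12\sum_k(x_k\,dy_k-y_k\,dx_k)\), and the
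\emph{prime} ones are those traversed once. We denote by \(\PP\) the
set of prime closed characteristics, two of them being identified when
they have the same image. A long-standing conjecture predicts that
\(\#\PP\ge n\). The purpose of this paper is to simplify the proof of
a recent result in this direction.

For \(y\in\PP\) and \(m\in\N=\{1,2,\ldots\}\), let \(i(y,m)\) be the
Maslov-type index of the iterate \(y^m\); see
Section~\ref{subsec:iteration}. Put
\[
 \mu_y(m)=i(y,m)+1,\qquad
 \Delta_y=\lim_{m\to\infty}\frac{\mu_y(m)}m .
\]
The number \(\Delta_y\) is the \emph{mean index}. We say that \(y^m\)
is \emph{nondegenerate} when \(1\) is not an eigenvalue of its
transverse return map. In that case \(\mu_y(m)\) is its Conley--Zehnder
index. Suppose that all iterates of \(y\) are nondegenerate. The set of
\emph{good} iteration numbers and the \emph{mean Euler characteristic}
of \(y\) are
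\begin{align*}
 G_y&=\{m\in\N:\mu_y(m)\equiv\mu_y(1)\pmod2\},\\
 \mchi(y)&=\lim_{N\to\infty}\frac1N
     \sum_{m\in G_y,\ m\le N}(-1)^{\mu_y(m)-n-1}.
\end{align*}
The possible values of \(\mchi(y)\) are \(\pm1\) and \(\pm\frac12\).

\begin{theorem}[{Fan--Zhao \cite[Theorem~1.1]{FZ}}]\label{thm:main}
Let \(\Sigma\subset\R^{2n}\), \(n\ge2\), be a compact strictly
star-shaped \(C^3\) hypersurface such that
\begin{itemize}
 \item[\textup{(H1)}] \(y^m\) is nondegenerate for all \(y\in\PP\) and
 \(m\in\N\);
 \item[\textup{(H2)}] \(\Delta_y>0\) for all \(y\in\PP\), and
 \(\Delta_y\ge1\) for all \(y\in\PP\) with \(\mchi(y)<0\).
\end{itemize}
Then \(\#\PP\ge n\).
\end{theorem}

Theorem~\ref{thm:main} follows in one line from the next statement.
When \(\PP\) is finite, let \(a,b,c,h\) be the numbers of \(y\in\PP\)
with \(\mchi(y)=1,\frac12,-1,-\frac12\), respectively.

\begin{theorem}\label{thm:two}
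Let \(\Sigma\subset\R^{2n}\), \(n\ge2\), be a compact strictly
star-shaped \(C^3\) hypersurface satisfying \textup{(H1)}. Suppose that
\(\PP\) is finite and that \(\Delta_y\ne0\) for all \(y\in\PP\). Then
\begin{equation}\label{eq:resonance}
 \sum_{y\in\PP}\frac{\mchi(y)}{|\Delta_y|}=\frac12
\end{equation}
and
\begin{equation}\label{eq:count}
 |n-a+c|\le2\rho,\qquad\text{where}\quad
 \rho=\sum_{\substack{y\in\PP\\ \mchi(y)<0}}
       \frac{|\mchi(y)|}{|\Delta_y|}.
\end{equation}
\end{theorem}

The identity \eqref{eq:resonance} is a known consequence of the
resonance identities of Viterbo~\cite{Viterbo} and Liu, Long, and
Wang~\cite{LLW}. Here it is a by-product of the proof. For positive
mean indices, the half \(n-a+c\le2\rho\) of \eqref{eq:count} is the key
estimate of Fan and Zhao~\cite[Lemma~4.2]{FZ}. Our contribution is a
direct derivation of it, which gives the other half at the same time.

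Because orbit counts are integers, Theorem~\ref{thm:two} yields
slightly more than Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:smaller}
Let \(\Sigma\subset\R^{2n}\), \(n\ge2\), be a compact strictly
star-shaped \(C^3\) hypersurface satisfying \textup{(H1)}. Suppose that
no mean index vanishes and that
\[
 |\Delta_y|>1-\frac1{2n-3}
 \qquad\text{for all }y\in\PP\text{ with }\mchi(y)<0 .
\]
Then \(\#\PP\ge n\).
\end{corollary}

Thus in each fixed dimension the bound one is not the least possible,
a point left open in~\cite[\S1]{FZ}. For positive mean indices this
could also be deduced from the estimates in that paper.
Corollary~\ref{cor:smaller} contains \cite[Corollary~1.4]{FZ} as well.
That result treats \(|\Delta_y|\ge1\) on \(C^\infty\) hypersurfaces by
means of a Floer-theoretic theorem of \c{C}ineli, Ginzburg, and
G\"urel~\cite[Theorem~B]{CGGFiltered}, which we do not need. We do not
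revisit \cite[Theorem~1.3]{FZ}, where a smaller bound is obtained under
an additional index exclusion.

Rabinowitz~\cite{Rab} showed that \(\PP\) is never empty, and Hu and
Long~\cite{HL} found a second closed characteristic under
\textup{(H1)}. Long and Zhu~\cite{LZ} introduced the common index jump
theorem and used it to prove \(\#\PP\ge n\) for nondegenerate strictly
convex hypersurfaces. Refinements of that theorem give the same bound
for nondegenerate star-shaped hypersurfaces when the mean indices are
nonzero and good iterates avoid certain low indices; see Ginzburg,
G\"urel, and Macarini~\cite{GGM} and Duan, Liu, Long, and
Wang~\cite{DLLW}. For dynamically convex flows, degenerate or not, the
conjecture was proved in~\cite{CGG}. The present state of the general
problem is described in~\cite[\S1.1]{CGGHZ}.

The proof of Theorem~\ref{thm:main} in~\cite{FZ} belongs to the same
line of work. It constructs a common index jump by simultaneous
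Diophantine approximation and proves a reflection formula for the Morse
coefficients near the jump. It then applies this formula at a degree
where the Morse remainder is minimal, and finishes with a density
count. None of these steps occurs below.

To describe our argument, assume that \(\PP\) is finite and that the
mean indices are positive. Let \(R(t)\) be the Morse series minus the
Betti series. The Morse relation says that \(R(t)=(1+t)U(t)\), where
\(U\) has nonnegative coefficients. Since \(|U(-s)|\le U(s)\),
\begin{equation}\label{eq:idea}
 |R(-s)|\le\frac{1-s}{1+s}\,R(s)\qquad(0<s<1).
\end{equation}
Put \(s=e^{-x}\) and let \(x\downarrow0\). The right side has a finite
limit. On the left, a prime orbit with only good iterates contributes,
up to sign and up to \(o(1)\), the same amount as the geometric series
\[
 \sum_{m\ge1}e^{-xm\Delta_y}=\frac1{\Delta_yx}-\frac12+o(1).
\]
The constant \(-\frac12\) does not depend on the orbit, whereas the
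constant term of the Betti series is \(-\frac n2\). The poles must
cancel, which is \eqref{eq:resonance}, and the constant terms give
\eqref{eq:count}.

Taking the leading asymptotics of the Morse relation is the usual route
to resonance identities~\cite{Viterbo,LLW} and to the asymptotic Morse
inequalities of Ginzburg and Kerman~\cite{GK}. We keep one more term.
Doing so has a classical counterpart in number theory. If the
progressions \(r_i+d_i\Z\), \(0\le r_i<d_i\), \(1\le i\le k\),
partition \(\Z\), then the first two terms of their generating series
at \(1\) give \(\sum1/d_i=1\) and \(\sum r_i/d_i=(k-1)/2\), so the
second term detects the number of progressions; see
Fraenkel~\cite{Fraenkel}.

Section~\ref{sec:prelim} states the two published results on closed
characteristics that we use, the iteration formula and the Morse
relation. Both are also used in~\cite{FZ}.
Section~\ref{sec:expansion} expands the series of one orbit.
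Theorems~\ref{thm:two} and~\ref{thm:main} are proved in
Section~\ref{sec:proof}, and Corollary~\ref{cor:smaller} in
Section~\ref{sec:smaller}.

\noindent\emph{Notation.}
We write \(\{u\}\) for the fractional part of \(u\in\R\) and
\(\lceil u\rceil\) for the least integer not less than \(u\).

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:expansion} the hypotheses of
Theorem~\ref{thm:two} are in force.

\subsection{The iteration formula}\label{subsec:iteration}

Let \(j_\Sigma\) be the positively homogeneous function of degree one
that equals \(1\) on \(\Sigma\). Fix \(1<\alpha<2\) and put
\(H=j_\Sigma^\alpha\) and \(\omega_0=d\lambda_0\). Define \(X_H\) by
\(\iota_{X_H}\omega_0=-dH\), and let \(\phi^t\) be its flow. On
\(\Sigma\), the field \(X_H\) is \(\alpha/2\) times the Reeb field.
Given \(y\in\PP\), choose a point \(z\) on \(y\) and let \(T\) be its
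least period under \(\phi^t\). By definition, \(i(y,m)\) is the
Maslov-type index \cite[Ch.~5]{LongBook} of the symplectic path
\(d\phi^t(z)\), \(0\le t\le mT\). Put \(M=d\phi^T(z)\).

The \emph{splitting numbers} \(S_M^\pm(\omega)\), \(|\omega|=1\), are
nonnegative integers which vanish unless \(\omega\) is an eigenvalue of
\(M\). They are invariant under symplectic conjugation and additive
under symplectic direct sums, and \(S^+(1)=1\) for the matrix
\(\left(\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right)\) with
\(v>0\) \cite[\S9.1 and List~9.1.12]{LongBook}. List the numbers
\(\vartheta\in(0,1)\), each repeated \(S_M^-(e^{2\pi i\vartheta})\)
times, as \(\vartheta_1,\ldots,\vartheta_\kappa\). The list may be
empty. The precise iteration formula
(\cite[Theorem~2.1]{LZ}, \cite[Theorem~9.3.1]{LongBook}) states that
\begin{equation}\label{eq:long}
 i(y,m)=m\bigl(i(y,1)+S_M^+(1)-\kappa\bigr)
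   +2\sum_{l=1}^\kappa\lceil m\vartheta_l\rceil-S_M^+(1)-\kappa .
\end{equation}

We recall why \(S_M^+(1)=1\). Differentiating
\(\phi^T(sz)=s\,\phi^{s^{\alpha-2}T}(z)\) at \(s=1\) gives
\(Mz=z+(\alpha-2)TX_H(z)\), and \(M\) fixes \(X_H(z)\). So on the plane
with symplectic basis \((X_H(z),-z/\alpha)\), the map \(M\) is the
matrix above with \(v=(2-\alpha)T/\alpha>0\). The symplectic complement
of this plane is the contact hyperplane, where \(M\) is the transverse
return map. By \textup{(H1)}, no eigenvalue of that map is a root of
unity. Hence \(S_M^+(1)=1\), and every \(\vartheta_l\) is irrational.

With the integer \(A=\mu_y(1)-\kappa\), formula \eqref{eq:long} becomes
\begin{equation}\label{eq:iteration}
 \mu_y(m)=mA+\sum_{l=1}^\kappa\bigl(2\lceil m\vartheta_l\rceil-1\bigr).
\end{equation}
Therefore \(\Delta_y=A+2\sum_l\vartheta_l\) and
\begin{equation}\label{eq:error}
 \mu_y(m)-m\Delta_y=\sum_{l=1}^\kappa\bigl(1-2\{m\vartheta_l\}\bigr).
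\end{equation}

\subsection{Orbit types and the Morse relation}\label{subsec:morse}

By \eqref{eq:iteration}, \(\mu_y(m)\equiv mA+\kappa\pmod2\). Put
\(\sigma_y=(-1)^{\mu_y(1)-n-1}\), so that
\((-1)^{\mu_y(m)-n-1}=\sigma_y\) for all \(m\in G_y\). According as
\(A\) is even or odd, we have
\begin{equation}\label{eq:types}
 G_y=\N,\quad\mchi(y)=\sigma_y,
 \qquad\text{or}\qquad
 G_y=\N\setminus2\N,\quad\mchi(y)=\tfrac12\sigma_y .
\end{equation}
For \(j\in\Z\) let
\begin{align*}
 C_j&=\#\{(y,m):y\in\PP,\ m\in G_y,\ \mu_y(m)=j\},\\
 B_j&=\begin{cases}1,&j\in\{n+1,n+3,n+5,\ldots\},\\
                  0,&\text{otherwise}.\end{cases}
\end{align*}
Each \(C_j\) is finite, by \eqref{eq:error} and \(\Delta_y\ne0\).

\begin{theorem}[Morse relation \cite{Viterbo,LLW}]\label{thm:morse}
Under the hypotheses of Theorem~\ref{thm:two} there are integers
\(U_j\ge0\) such that
\begin{equation}\label{eq:morse}
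 C_j-B_j=U_j+U_{j-1}\qquad(j\in\Z).
\end{equation}
\end{theorem}

This is \cite[(6.18)]{LLW}, which holds whenever \(\PP\) is finite and
no mean index is zero; see also \cite[\S2]{DLLW}. There the Betti
series is \(1/(1-t^2)\), and \(y^m\) is graded by its Viterbo index,
which equals \(i(y,m)-n\) \cite[Theorem~2.1]{HL}. A nondegenerate
iterate contributes one in that degree if it is good, and nothing
otherwise \cite[Proposition~4.2 and Remark~4.4]{LLW}. We have added
\(n+1\) to all degrees.

\section{The series of one orbit}\label{sec:expansion}

For \(y\in\PP\) and \(x>0\) set
\[
 F_y(x)=\sum_{m\in G_y}e^{-x|\mu_y(m)|}.
\]
The series converges by \eqref{eq:error}. The absolute values here and
below serve only to accommodate negative mean indices. We use Weyl's
equidistribution theorem~\cite{Weyl} in the following form: if
\(\vartheta\) is irrational, then
\(\frac1N\sum_{m=1}^N\{m\vartheta\}\to\frac12\).

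\begin{lemma}\label{lem:expansion}
As \(x\downarrow0\),
\[
 F_y(x)=\frac{|\mchi(y)|}{|\Delta_y|\,x}+o(1)-
 \begin{cases}\frac12,&|\mchi(y)|=1,\\
              0,&|\mchi(y)|=\frac12.\end{cases}
\]
\end{lemma}

\begin{proof}
Put \(\delta=|\Delta_y|\). By \eqref{eq:types}, it is enough to prove
for \(k=1\) and \(k=2\) that
\begin{equation}\label{eq:k}
 \sum_{m\ge1}e^{-x|\mu_y(km)|}=\frac1{k\delta x}-\frac12+o(1),
\end{equation}
since the sum over the odd iterates is the difference of these two.

Write \(|\mu_y(km)|=k\delta m+\varepsilon_m\). By \eqref{eq:error}, the
sequence \(\varepsilon_m\) is bounded, and for all large \(m\)
\[
 \varepsilon_m=\operatorname{sgn}(\Delta_y)
    \sum_{l=1}^\kappa\bigl(1-2\{mk\vartheta_l\}\bigr).
\]
Each \(k\vartheta_l\) is irrational, so Weyl's theorem gives
\(E_N:=\varepsilon_1+\dots+\varepsilon_N=o(N)\). Let
\(r=e^{-k\delta x}\), so that \(1-r\sim k\delta x\). Using
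\(e^{-x\varepsilon_m}=1-x\varepsilon_m+O(x^2)\), uniformly in \(m\),
and summing by parts, we get
\[
 \sum_{m\ge1}r^me^{-x\varepsilon_m}
 =\frac1{e^{k\delta x}-1}-x(1-r)\sum_{N\ge1}E_Nr^N
   +O\Bigl(\frac{x^2}{1-r}\Bigr).
\]
The first term on the right is \(1/(k\delta x)-\frac12+O(x)\), and the
last is \(O(x)\). From \(E_N=o(N)\) and \(\sum_NNr^N=r/(1-r)^2\) we
obtain \(\sum_NE_Nr^N=o\bigl((1-r)^{-2}\bigr)\). Thus the middle term
is \(o(1)\), and \eqref{eq:k} follows.
\end{proof}

\section{The mean index criterion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For \(x>0\) put \(w_j=e^{-x|j|}\) and
\[
 R_\pm(x)=\sum_{j\in\Z}(\pm1)^{j-n-1}(C_j-B_j)\,w_j .
\]
We have \(\sum_jC_jw_j=\sum_yF_y(x)<\infty\) and \(0\le U_j\le C_j\),
so all series in this proof converge absolutely. By \eqref{eq:morse},
\[
 R_\pm(x)=\sum_{j\in\Z}(\pm1)^{j-n-1}U_j\,(w_j\pm w_{j+1}).
\]
The ratio \(w_{j+1}/w_j\) is \(e^x\) or \(e^{-x}\), and in both cases
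\(|w_j-w_{j+1}|=\tanh(x/2)\,(w_j+w_{j+1})\). As \(U_j\ge0\), we obtain
the following version of \eqref{eq:idea}:
\begin{equation}\label{eq:key}
 |R_-(x)|\le\tanh(x/2)\,R_+(x).
\end{equation}

On the other hand, the definitions of \(C_j\) and \(B_j\) give
\[
 R_+=\sum_{y\in\PP}F_y-\beta,\qquad
 R_-=\sum_{y\in\PP}\sigma_yF_y-\beta,
\]
where
\[
 \beta(x)=\sum_{k\ge0}e^{-(n+1+2k)x}
         =\frac{e^{-nx}}{2\sinh x}=\frac1{2x}-\frac n2+O(x).
\]
Hence, by Lemma~\ref{lem:expansion}, as \(x\downarrow0\),
\begin{align*}
 R_-(x)&=\frac1x\biggl(\sum_{y\in\PP}\frac{\mchi(y)}{|\Delta_y|}
            -\frac12\biggr)+\frac{n-a+c}2+o(1),\\
 \tanh(x/2)\,R_+(x)&=\frac12\biggl(\sum_{y\in\PP}
            \frac{|\mchi(y)|}{|\Delta_y|}-\frac12\biggr)+o(1).
\end{align*}
By \eqref{eq:key}, \(R_-(x)\) stays bounded, so its coefficient of
\(1/x\) is zero. This is \eqref{eq:resonance}. Passing to the limit in
\eqref{eq:key} now gives
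\[
 |n-a+c|\le\sum_{y\in\PP}\frac{|\mchi(y)|}{|\Delta_y|}-\frac12
        =\sum_{y\in\PP}\frac{|\mchi(y)|-\mchi(y)}{|\Delta_y|}=2\rho .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \(\PP\) is finite. By \textup{(H2)},
Theorem~\ref{thm:two} applies and \(2\rho\le2c+h\). Therefore
\[
 n\le a-c+2\rho\le a+c+h\le\#\PP .\qedhere
\]
\end{proof}

\begin{example}\label{ex:ellipsoid}
The standard example gives a check on the constants. On the ellipsoid
\(\sum_k|z_k|^2/r_k=1\) in \(\mathbb C^n\), with \(r_k/r_l\) irrational
for \(k\ne l\), the set \(\PP\) consists of the coordinate circles
\(y_1,\ldots,y_n\), and
\[
 \mu_{y_k}(m)=2m+\sum_{l\ne k}\bigl(2\lceil mr_k/r_l\rceil-1\bigr),
 \qquad \Delta_{y_k}=2\sum_{l=1}^n\frac{r_k}{r_l}.
\]
All indices have the parity of \(n+1\), so \(a=n\), \(c=0\), and
\(\rho=0\). Thus \(\sum_k1/\Delta_{y_k}=\frac12\), equality holds in
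\eqref{eq:count}, and the bound \(n\) is attained.
\end{example}

\section{A bound smaller than one}\label{sec:smaller}

\begin{proof}[Proof of Corollary~\ref{cor:smaller}]
Assume that \(\#\PP\le n-1\), and put \(p=2c+h\). By
\eqref{eq:resonance}, some \(y\in\PP\) has \(\mchi(y)>0\). Hence
\(c+h\le n-2\) and \(p\le2n-4\). Since \(a+c+h\le n-1\), inequality
\eqref{eq:count} gives
\[
 2\rho\ge n-a+c\ge p+1 .
\]
In particular, some \(y\in\PP\) has \(\mchi(y)<0\). Let \(\delta\) be
the least value of \(|\Delta_y|\) among these \(y\). Then
\(2\rho\le p/\delta\), and so
\[
 \delta\le\frac p{p+1}\le1-\frac1{2n-3},
\]
contrary to the hypothesis.
\end{proof}

\end{document}
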